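\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\operatorname Q}
\newcommand{\Qd}{\operatorname Q_{\mathrm{disc}}}
\newcommand{\rHb}{\overline H_b}
\newcommand{\rEH}{\overline{EH}_b}
\newcommand{\hB}{\widehat B}
\newcommand{\cG}{\mathcal G}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\dif}{\operatorname{dif}}

\begin{document}
\title[Varying the density]{Quasimorphisms and bounded cohomology on
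nonorientable surfaces by varying the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_g$ be the closed nonorientable surface of genus $g$, with a
smooth positive density $\omega$ and a good measure $\mu$. We give
short proofs of Brandenbursky's theorems on the injectivity of the
Gambaudo--Ghys map for $\Diff_0(N_g,\omega)$ and $\Homeo_0(N_g,\mu)$,
on undistortion, and on the bounded cohomology of these groups for
$g=1,2$. Injectivity and nonvanishing come from one exact identity:
along an affine family of invariant densities the transfer is a
polynomial, whose mixed coefficients are pullbacks from the braid
group. The argument also gives
$$
\dim\rEH^d(\Homeo_0(N_2,\mu))=\infty\qquad\text{for every }d\ge2,
$$
which answers a question of Brandenbursky.
\end{abstract}
\maketitle

\section{Introduction}

Gambaudo and Ghys \cite{GG} obtained quasimorphisms on groups of
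area-preserving maps by averaging braid quasimorphisms over
trajectories. Their construction was later carried over to bounded
cohomology of higher degree \cite{BM,Kimura,Nitsche,Ball}.
Brandenbursky \cite{B} recently developed both theories on closed
nonorientable surfaces. In this paper we give shorter proofs of the
five theorems stated in the introduction of \cite{B}, and we answer the
question with which that paper ends.

Throughout, $N=N_g$ is closed, connected and nonorientable of genus
$g\ge1$, and $\omega$ is a smooth positive density on it. The letter
$\mu$ stands for a \emph{good} measure, that is, a Borel measure
without atoms and of full support. Both have mass one. When we deal
with diffeomorphisms, $\mu$ is the measure given by $\omega$. The
subscript $0$ marks identity components. Cohomology is that of discrete
groups with trivial real coefficients.

\emph{The Gambaudo--Ghys construction.}
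Let $\hB_n$ be the quotient of the braid group $B_n(N)$ by its center,
$X_n$ the space of ordered configurations of $n$ points, and $\gamma_n$
the trajectory cocycle (see Section~\ref{sec:prelim}). Write $\Q(K)$
for the space of homogeneous quasimorphisms on a group $K$. For
$q\in\Q(\hB_n)$ put
\begin{equation}\label{eq:gg}
\Psi_q(f)=\int_{X_n}q(\gamma_n(f,x))\,d\mu^n(x),\qquad
\cG(q)(f)=\lim_{k\to\infty}\frac{\Psi_q(f^k)}k .
\end{equation}
Let $\Qd(\hB_n)$ consist of those $q$ that vanish on the image of the
braid group of a disc.

\begin{theorem}[{\cite[Theorem~1]{B}}]\label{thm:smooth}
For $g\ge1$ and $n\ge2$, formula \eqref{eq:gg} gives a linear injection
$$
\cG:\Q(\hB_n)\longrightarrow\Q(\Diff_0(N_g,\omega)),
$$
which stays injective when homomorphisms are factored out on both
sides. Unless $(g,n)=(1,2)$, the image has infinite dimension modulo
homomorphisms.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2]{B}}]\label{thm:homeo}
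For $g\ge2$, $n\ge2$ and any good measure $\mu$, the same formula gives
a linear injection of $\Qd(\hB_n)$ into the space of $C^0$-continuous
homogeneous quasimorphisms on $\Homeo_0(N_g,\mu)$. Modulo homomorphisms
this map is still injective and has infinite-dimensional image. When
$\mu$ is smooth, restriction to diffeomorphisms recovers the map of
Theorem~\ref{thm:smooth}.
\end{theorem}

\emph{Undistortion.}
An element of a group is \emph{undistorted} if its powers grow linearly
in each finitely generated subgroup that contains it. In the next
statement no measure is preserved, and $\mu$ only serves to define
$\Psi_q$.

\begin{theorem}[{\cite[Theorems~3 and~4]{B}}]\label{thm:undist}
Let $n\ge2$. Take either $\mathcal T=\Diff_0(N_g)$ and $q\in\Q(\hB_n)$,
or $g\ge2$, $\mathcal T=\Homeo_0(N_g)$ and $q\in\Qd(\hB_n)$. Then every
$f\in\mathcal T$ satisfies
$$
\sup_{h\in\mathcal T}|\Psi_q(f)+\Psi_q(h)-\Psi_q(fh)|<\infty .
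$$
The element $f$ is undistorted in $\mathcal T$ if
$\limsup_k|\Psi_q(f^k)|/k>0$. It is also undistorted if some power
$f^r$ fixes a configuration $x$ with $q(\gamma_n(f^r,x))\ne0$.
\end{theorem}

\emph{Bounded cohomology.}
We write $\rHb^d$ and $\rEH^d$ for reduced and for reduced exact
bounded cohomology.

\begin{theorem}\label{thm:bounded}
For $g\in\{1,2\}$ and all $d\ge2$, the spaces
$$
\rHb^d(\Homeo_0(N_g,\mu)),\qquad \rEH^d(\Diff_0(N_g,\omega)),\qquad
\rEH^d(\Homeo_0(N_2,\mu))
$$
have infinite dimension.
\end{theorem}

This is \cite[Theorem~5]{B}, except that the third space is treated
there only for even $d$. The case of odd $d>3$ is the question posed at
the end of \cite{B}.

\emph{The method and earlier work.}
Ishida \cite{Ishida} proved injectivity for the disc by means of a
polynomial in the areas of several small discs, one coefficient of
which detects a given braid. Versions of his argument appear in
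\cite{Kimura,KM}. In \cite[Section~3]{B} the diffeomorphism is kept
fixed and its invariant density is varied, using Moser's theorem. We
take over both ideas. In those proofs the discs carry almost all of the
mass, and the rest is an error term to be estimated. Our observation is
that the rest need not be small. The transfer is exactly a polynomial
in the masses added to the discs, and the background density does not
contribute to its top-degree coefficients (Lemma~\ref{lem:key}).

This identity holds in every degree, and it is well suited to cup
products. It gives injectivity in Theorems~\ref{thm:smooth}
and~\ref{thm:homeo}, and it replaces all the pushing constructions,
norm limits and mixed transfers of \cite[Section~7]{B}. The plan of
detecting cup products on commuting free groups with disjoint supports
is due to Nitsche \cite{Nitsche} and Brandenbursky \cite{Ball}.

There are two further simplifications. First, the pointwise bounds on
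$\gamma_n$, which go back to \cite{GP,BKMS} and \cite[Section~5]{B},
are proved by compactness, without flux or fragmentation. Second, on
the Klein bottle we use parallel annuli and a single quotient of
$\hB_2$, in which disc braids have finite order. This removes the need
for mapping class groups and curve graphs, and it gives exactness in
odd degrees. As in \cite{B}, the classes ultimately come from the free
group \cite{Brooks,Soma} through the results of \cite{HK,FPS}. No
statement of \cite{B} or \cite{Ball} is used in the proofs.

Section~\ref{sec:prelim} contains the background.
Sections~\ref{sec:smooth}--\ref{sec:undist} prove
Theorems~\ref{thm:smooth}--\ref{thm:undist}, apart from the dimension
counts. These are obtained in Section~\ref{sec:braids}, together with
the braid classes used for Theorem~\ref{thm:bounded} in
Section~\ref{sec:bounded}.

\section{Preliminaries}\label{sec:prelim}

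\emph{Densities and good measures.}
Put $G=\Diff_0(N,\omega)$. We use three classical facts.

\begin{enumerate}[label=(\Alph*),leftmargin=2.2em]
\item\label{Moser}
(Moser \cite{Moser}; see \cite{BMPR} for densities.) For each smooth
positive density $\nu$ of mass one there is $h_\nu\in\Diff_0(N)$ with
$(h_\nu)_*\nu=\omega$. It depends smoothly on $\nu$, and
$h_\omega=\id$. Hence every $\omega$-preserving $f\in\Diff_0(N)$ lies
in $G$: replace an isotopy $f_s$ by $h_{(f_s)_*\omega}f_s$.
\item\label{OU}
(Oxtoby--Ulam \cite{OU}.) Some homeomorphism carries $\mu$ to $\omega$.
Compose it with the inverse of a diffeomorphism isotopic to it. This
gives $h\in\Homeo_0(N)$ for which $h_*\mu$ is a smooth positive density.
\item\label{EK}
(Edwards--Kirby \cite{EK}.) The group $\Homeo(N)$ is locally
contractible. Thus a homeomorphism close enough to the identity is the
end of an isotopy which moves points less than any prescribed distance.
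\end{enumerate}

\emph{Braid groups.}
Give $N$ a metric of constant curvature and $N^n$ the product metric.
Fix a small convex open ball $D\subset N$ and a base configuration
$z\in X_n(D)$. Then $P_n=\pi_1(X_n,z)$ is the pure subgroup of
$B_n=B_n(N)$. For an open subsurface $A$ we write $X_n(A)$, $P_n(A)$
and $B_n(A)$. Moving the base point or the disc changes the
homomorphisms below only by conjugation, which will never matter.

The center of $B_n$ is trivial for $g\ge3$
\cite[Proposition~1.6]{PR} and finite for $g=1$ \cite{Murasugi}. For
$g=2$ write
$$
N_2=T/\tau,\qquad T=\R^2/\Z^2,\qquad \tau(s_1,s_2)=(-s_1,s_2+\tfrac12).
$$
The center is then generated by the orbit of $z$ under the circle
action that translates $s_2$ \cite[Proposition~5.2]{GuP}.

\emph{The trajectory cocycle.}
Say that a path in $N^n$ has \emph{complexity} at most $L$ if it
consists of at most $L$ geodesic segments, each of length at most $L$.
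We fix a Borel family of paths $\alpha_x$ in $X_n$ from $z$ to $x$, one
for every $x\in X_n$, of uniformly bounded complexity. We require that
$\alpha_z$ be constant and that $\alpha_x$ lie in $X_n(D)$ whenever $x$
does.

Such a family is easy to construct. Collisions occur in codimension
one, so for almost every $y$ the minimizing geodesic from $z$ to $y$
stays in $X_n$. Choose a dense sequence of such $y$. For $x\ne z$, take
the first term $y$ for which each $d(x_i,y_i)$ is less than the
injectivity radius and less than half of every $d(x_j,x_l)$, $j\ne l$.
If $x\in X_n(D)$, use only terms in $X_n(D)$. Then go from $z$ to $y$
to $x$ along minimizing geodesics.

For $f\in\Homeo_0(N)$ and an isotopy $f_s$ from $\id$ to $f$, put
$$
\gamma(f,x)=\gamma_n(f,x)
=[\alpha_x*\{f_s(x)\}*\alpha_{fx}^{-1}]^{-1}\in\hB_n .
$$
A loop of homeomorphisms traces out a central braid, so the isotopy is
irrelevant. The function $\gamma(f,\cdot)$ is Borel, and for all $x$
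\begin{equation}\label{eq:cocycle}
\gamma(fh,x)=\gamma(f,hx)\,\gamma(h,x).
\end{equation}

\emph{Quasimorphisms and bounded cohomology.}
See \cite{Calegari,Frigerio} for the following facts. A homogeneous
quasimorphism $q$ is conjugation invariant, and on an abelian group it
is a homomorphism. We denote its defect by $\df q$. If $q$ is zero, or
a homomorphism, on a subgroup of finite index, then it is so on the
whole group.

We compute $H_b^d(K)$ with bounded functions on $K^{d+1}$ that are
invariant under right translation. Every class has an alternating
representative. The kernel of $H_b^d(K)\to H^d(K)$ is $EH_b^d(K)$, and
$q\mapsto[\delta q]$ identifies $\Q(K)/\operatorname{Hom}(K,\R)$ with
$EH_b^2(K)$. Dividing by the classes of seminorm zero gives $\rHb^d(K)$,
and $\rEH^d(K)$ is the image of $EH_b^d(K)$ in it. The cup product is
graded commutative and descends to $\rHb^*(K)$. A product with an exact
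factor is exact. Conjugate homomorphisms induce the same pullback, and
homomorphisms with abelian image induce zero in positive degrees.
Finally, by \cite{Brooks,Soma},
\begin{equation}\label{eq:free}
\dim\rHb^2(F_2)=\dim\rHb^3(F_2)=\infty .
\end{equation}

\emph{Transfers.}
Let $\Lambda$ be a quotient of $\hB_n$, and keep the notation $\gamma$
for the projected cocycle. Suppose that $H\le\Homeo_0(N)$ preserves a
finite Borel measure $\kappa$ on $X_n$. By \eqref{eq:cocycle}, the
formula
\begin{equation}\label{eq:transfer}
(\Gamma_\kappa c)(f_0,\dots,f_d)=
\int_{X_n}c(\gamma(f_0,x),\dots,\gamma(f_d,x))\,d\kappa(x)
\end{equation}
is a cochain map. It induces $\Gamma_\kappa:H_b^*(\Lambda)\to H_b^*(H)$.
If every $\gamma(f,\cdot)$, $f\in H$, has finite image in $\Lambda$,
then \eqref{eq:transfer} makes sense for unbounded $c$ as well, so
$\Gamma_\kappa$ preserves exactness.

Similarly, let $q\in\Q(\hB_n)$ and suppose that
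$$
M_q(f)=\sup_{x\in X_n}|q(\gamma(f,x))|
$$
is finite on $H$. Then $f\mapsto\int q(\gamma(f,x))\,d\kappa$ is a
quasimorphism on $H$ of defect at most $\kappa(X_n)\df q$. Let
$\cG_\kappa(q)$ be its homogenization. It is a homomorphism if $q$ is
one. Both $\Gamma_\kappa$ and $\cG_\kappa$ are linear in $\kappa$. We
omit the subscript when $\kappa=\mu^n$.

\begin{lemma}\label{lem:conj}
Let $h\in\Homeo_0(N)$ and $\rho(f)=hfh^{-1}$. Then
$\rho^*\Gamma_{h_*\kappa}=\Gamma_\kappa$ on $H_b^*(\Lambda)$. If $M_q$
is finite on $H$ and at $h$, then
$\cG_{h_*\kappa}(q)\circ\rho=\cG_\kappa(q)$.
\end{lemma}

\begin{proof}
By \eqref{eq:cocycle},
\begin{equation}\label{eq:conj}
\gamma(hfh^{-1},hx)\,\gamma(h,x)=\gamma(hf,x)=\gamma(h,fx)\,\gamma(f,x).
\end{equation}
So $q(\gamma(hf^kh^{-1},hx))-q(\gamma(f^k,x))$ is bounded uniformly in
$k$ and $x$, which gives the second assertion. Also,
$\rho^*\Gamma_{h_*\kappa}c$ is given by \eqref{eq:transfer} with each
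$f_i$ replaced by $hf_i$. The prism operator
$$
\sum_i(-1)^i\int c\bigl(\gamma(f_0,x),\dots,\gamma(f_i,x),
\gamma(hf_i,x),\dots,\gamma(hf_{d-1},x)\bigr)\,d\kappa(x)
$$
is a bounded, $H$-invariant homotopy between the two cochain maps.
\end{proof}

\emph{External products.}
The next lemma is the usual slant product. A version with
$\ell^1$-cycles is \cite[Lemma~8]{Ball}.

\begin{lemma}\label{lem:slant}
Let $K,L$ be groups and $\lambda$ a bounded linear functional on
$\rHb^2(K)$, extended by zero to the other degrees. For $p\ge1$ there
is a linear map $\rHb^{p+2}(K\times L)\to\rHb^p(L)$ that sends each
external product $u\times v$ to $\lambda(u)v$.
\end{lemma}

\begin{proof}
By Hahn--Banach, extend $\lambda$ from cocycles to all bounded invariant
$2$-cochains on $K$. It vanishes on coboundaries of bounded cochains.
For simplices $a\in K^3$ and $b\in L^{p+1}$, let $a\times b$ be the
shuffle product, the signed sum of the simplices in $K\times L$ given
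by monotone lattice paths. For a bounded cochain $c$ on $K\times L$ put
$c'(b)=\lambda\bigl(a\mapsto c(a\times b)\bigr)$. The operator
$c\mapsto c'$ is bounded. It commutes with $\delta$, because
$\partial(a\times b)=\partial a\times b+a\times\partial b$ and the first
term contributes a coboundary in $a$. So it acts on reduced cohomology.

Represent $u$ and $v$ by alternating cocycles. Their product can be
nonzero on a lattice path only if the first $\deg u$ steps are in $K$
and all the others are in $L$. Thus $(u\times v)(a\times b)$ equals
$u(a)v(b)$ if $\deg u=2$, and is zero otherwise.
\end{proof}

\section{The construction for density-preserving diffeomorphisms}
\label{sec:smooth}

\emph{Finitely many braids.}
For closed oriented surfaces of positive genus, the following lemma is
proved modulo the center, by counting crossings, in
\cite[Lemma~3.1]{BKMS}.

\begin{lemma}\label{lem:loops}
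The loops in $X_n$ at $z$ of complexity at most $L$ represent only
finitely many elements of $P_n$.
\end{lemma}

\begin{proof}
The metric is real analytic. Hence the $L$-tuples of tangent vectors to
$N^n$, of length at most $L$, that describe a closed broken geodesic at
$z$ form a compact semianalytic set $C$. The tuples whose loop meets a
diagonal form the projection of a compact semianalytic subset of
$C\times[0,1]$. By Gabrielov's theorem of the complement, the remaining
tuples form a subanalytic set. A relatively compact subanalytic set has
finitely many connected components; see \cite[Section~3]{BiM} for both
facts. The homotopy class of the loop in $X_n$ is constant on each
component.
\end{proof}

In particular, any other closing paths of bounded complexity, such as
those of \cite{B}, change $\gamma(f,x)$ only by factors from a finite
set on the left and on the right. So $\Psi_q$ changes by a bounded
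function, and Theorems~\ref{thm:smooth}--\ref{thm:undist} do not depend
on our choice.

\begin{proposition}\label{prop:finite}
For every $f\in\Diff_0(N)$ the set $\gamma(f,X_n)$ is finite.
\end{proposition}

\begin{proof}
If $f$ is $C^1$-close to the identity, then
$f_s(y)=\exp_y(s\exp_y^{-1}f(y))$ is an isotopy, and each configuration
moves along one short geodesic. Lemma~\ref{lem:loops} applies. Every
element of $\Diff_0(N)$ is a product of such maps, so
\eqref{eq:cocycle} finishes the proof.
\end{proof}

\emph{Varying the density.}
We come to the main step. For $t\in[0,\infty)^r$ put
$|t|=t_1+\dots+t_r$.

\begin{lemma}\label{lem:key}
Let $H\le G$ be a finitely generated group whose elements are the
identity near distinct points $y_1,\dots,y_r$. For each $n$-element set
$S\subset\{1,\dots,r\}$, let $\beta_S:H\to\hB_n$ be the homomorphism
$f\mapsto\gamma(f,(y_i)_{i\in S})$. There are homomorphisms
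$\rho_t:H\to G$, $t\in[0,\infty)^r$, such that for all
$u\in H_b^d(\Lambda)$ and $q\in\Q(\hB_n)$ the expressions
$$
(1+|t|)^n\,\rho_t^*\Gamma(u)\in H_b^d(H),\qquad
(1+|t|)^n\,\cG(q)\circ\rho_t\in\Q(H)
$$
are polynomials in $t$ of degree at most $n$. Their coefficients at
$\prod_{i\in S}t_i$ are $n!\,\beta_S^*u$ and $n!\,q\circ\beta_S$,
respectively.
\end{lemma}

\begin{proof}
Choose disjoint discs $U_i\ni y_i$ that $H$ fixes pointwise, and smooth
probability measures $\nu_i$ supported in $U_i$. Then
$$
\nu_t=\mu+t_1\nu_1+\dots+t_r\nu_r
$$
is a smooth positive $H$-invariant density. By \ref{Moser}, there is
$h_t\in\Diff_0(N)$ with $(h_t)_*\nu_t=(1+|t|)\mu$, and
$\rho_t(f)=h_tfh_t^{-1}$ lies in $G$. By Lemma~\ref{lem:conj}, the two
expressions are $\Gamma_{\nu_t^n}(u)$ and $\cG_{\nu_t^n}(q)$. Put
$\nu_0=\mu$ and $t_0=1$, and expand:
$$
\nu_t^n=\sum_{0\le i_1,\dots,i_n\le r}t_{i_1}\cdots t_{i_n}\,
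\nu_{i_1}\otimes\dots\otimes\nu_{i_n}.
$$
Each product measure is $H$-invariant, and the transfers are linear in
the measure. So both expressions are polynomials of degree at most $n$.

The coefficient of $\prod_{i\in S}t_i$ comes from the $n!$ probability
measures $\kappa=\nu_{i_1}\otimes\dots\otimes\nu_{i_n}$ with
$\{i_1,\dots,i_n\}=S$. Such a measure lives on
$U_{i_1}\times\dots\times U_{i_n}$, a connected set of configurations
fixed by $H$. For $x$ in this set, $\gamma(\cdot,x)$ is a homomorphism
conjugate to $\beta_S$. Indeed, sliding $x$ within the set to a
reordering of $(y_i)_{i\in S}$ deforms all trajectories through loops,
and reordering does not affect a loop of unordered configurations. Only
finitely many conjugates occur, by Proposition~\ref{prop:finite} and
finite generation. Hence $\Gamma_\kappa(u)=\beta_S^*u$ and
$\cG_\kappa(q)=q\circ\beta_S$.
\end{proof}

\emph{Injectivity.}
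The groups $H$ are supplied by the following standard lemma.

\begin{lemma}\label{lem:realize}
Let $A\subset N$ be open, and let $b$ be a loop in $X_n(A)$ at $y$ whose
strands preserve local orientation. There is an $\omega$-preserving
isotopy, compactly supported in $A$, that moves $y$ along a loop
homotopic to $b$ in $X_n(A)$ and ends at a map equal to the identity
near each $y_i$.
\end{lemma}

\begin{proof}
Make $b$ smooth and cut it into steps during which the points move in
disjoint coordinate discs. Extend each step by Hamiltonian isotopies
supported in those discs. The resulting map $f$ fixes $y_i$ and
preserves orientation there. In Darboux coordinates centered at $y_i$,
the symplectic germs $v\mapsto f(sv)/s$ join $f$ to its differential,
which is joined to the identity in $\mathrm{SL}_2(\R)$. Cut off the
Hamiltonian that generates this path of germs. We obtain an isotopy,
supported near $y_i$ and fixing $y_i$, whose endpoint has the same germ
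as $f$. Compose with its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
The map is defined by Proposition~\ref{prop:finite}, and it takes
homomorphisms to homomorphisms. The pure braids with
orientation-preserving strands form a subgroup $P^+$ of finite index in
$B_n$. Let $b_1,b_2\in P^+$. Lemma~\ref{lem:realize} gives
$f_1,f_2\in G$, equal to the identity near the points of $z$, such that
$\gamma(f_i,z)$ is the image of $b_i$. Apply Lemma~\ref{lem:key} to
$H=\langle f_1,f_2\rangle$, with $r=n$ and $y=z$.

If $\cG(q)$ is zero, or a homomorphism, then so is each value of the
polynomial, and hence each coefficient. The coefficient of
$t_1\cdots t_n$ yields $q(b_1)=0$ in the first case, and
$q(b_1b_2)=q(b_1)+q(b_2)$ in the second. So $q$ is zero, or a
homomorphism, on $P^+$ and therefore on $\hB_n$. The dimension count is
Corollary~\ref{cor:many} below.
\end{proof}

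\section{Homeomorphisms preserving a good measure}\label{sec:homeo}

We identify $B_n(D)$ with its image in $\hB_n$. The next statement is
modeled on \cite[Section~3]{BKMS}.

\begin{proposition}\label{prop:disc}
There are a finite set $\mathcal F\subset\hB_n$ and a neighborhood
$\mathcal U$ of the identity in $\Homeo_0(N)$ such that
$$
\gamma(f,x)\in\mathcal F\,B_n(D)\,\mathcal F^{-1}
\qquad(f\in\mathcal U,\ x\in X_n).
$$
\end{proposition}

\begin{proof}
Every finite subset of $N$ lies in $h(D)$ for some $h\in\Diff_0(N)$. So
finitely many open sets $h_i(D)^n$ cover the compact space $N^n$. Put
$\mathcal F=\bigcup_i\gamma(h_i,X_n)$, which is finite by
Proposition~\ref{prop:finite}. By \ref{EK} and the Lebesgue number
lemma, each $f$ near the identity has an isotopy under which the
trajectory of any $x$ stays in one of the sets $h_i(D)^n$. For this
$i$, put $f'=h_i^{-1}fh_i$ and $y=h_i^{-1}x$. The trajectory of $y$
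under $f'$ and both closing paths lie in $X_n(D)$, so
$\gamma(f',y)\in B_n(D)$. By \eqref{eq:conj},
$\gamma(f,x)=\gamma(h_i,f'y)\,\gamma(f',y)\,\gamma(h_i,y)^{-1}$.
\end{proof}

Every element of $\Homeo_0(N)$ is a product of elements of
$\mathcal U$. Thus \eqref{eq:cocycle} gives the following.

\begin{corollary}\label{cor:disc}
If $q\in\Qd(\hB_n)$, then $M_q$ is bounded on $\mathcal U$ and finite on
$\Homeo_0(N)$. If $B_n(D)$ has finite image in a quotient $\Lambda$ of
$\hB_n$, then $\gamma(f,X_n)$ has finite image in $\Lambda$ for every
$f\in\Homeo_0(N)$.\qed
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
By Corollary~\ref{cor:disc}, $\varphi=\cG(q)$ is defined, and
$|\varphi|\le C$ on $\mathcal U\cap\Homeo_0(N,\mu)$ for some $C$.
Continuity follows as in \cite{Shtern}. Given $k$ and $f$, every $f'$
close to $f$ has $f'^kf^{-k}\in\mathcal U$, and so
$k|\varphi(f')-\varphi(f)|\le C+\df\varphi$.

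By \ref{OU} and Lemma~\ref{lem:conj} we may assume that $\mu$ is smooth.
Then $\varphi|_G$ is given by the same formula as in
Theorem~\ref{thm:smooth}, and that theorem gives both injectivity
statements. The dimension count is again Corollary~\ref{cor:many}.
\end{proof}

\section{Undistortion}\label{sec:undist}

Given the pointwise bounds, the argument is that of \cite{BKMS} and
\cite[Section~5]{B}.

\begin{proof}[Proof of Theorem~\ref{thm:undist}]
By Proposition~\ref{prop:finite} or Corollary~\ref{cor:disc}, $M_q$ is
finite on $\mathcal T$. By \eqref{eq:cocycle},
$$
|q(\gamma(fh,x))-q(\gamma(h,x))|\le M_q(f)+\df q .
$$
Integration bounds the supremum in the theorem by $2M_q(f)+\df q$. The
same inequality gives $M_q(fh)\le M_q(f)+M_q(h)+\df q$. So on each
finitely generated subgroup, $M_q$ is at most a constant times the word
length. Finally, $M_q(f^k)\ge|\Psi_q(f^k)|$, and
$M_q(f^{rk})\ge k|q(\gamma(f^r,x))|$ if $f^rx=x$. Either hypothesis
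therefore makes the stable word length of $f$ positive.
\end{proof}

\section{Bounded classes on the braid groups}\label{sec:braids}

The following combination of two known theorems is the one used in
\cite[Section~6]{B}. We need it only for hyperbolic groups.

\begin{lemma}\label{lem:extend}
Let $\phi:P\to L$ be a homomorphism to a hyperbolic group, with image
not virtually cyclic. There is a homomorphism $j:F_2\to P$ such that
$(\phi j)^*:EH_b^d(L)\to H_b^d(F_2)$ is onto for all $d\ge2$.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.3]{HK}, the non-elementary subgroup $\phi(P)$
contains a group $F\cong F_2$ such that $F\times K$ is hyperbolically
embedded in $L$ for some finite $K$. By \cite[Corollary~2]{FPS}, every
exact bounded class of degree $d\ge2$ on a hyperbolically embedded
subgroup extends to an exact class on the whole group. Every class in
$H_b^d(F)$ is exact, and pulls back to an exact class on $F\times K$.
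Let $j$ be a lift of $F$ to $P$.
\end{proof}

We now fix a number of strands $m$ and an open subsurface $A\subset N$:
$$
\begin{array}{c|c|c}
g&m&A\\ \hline
1&3&\text{a disc}\\
2&2&\text{the image of the annulus }\widetilde A=\{0<s_2<\tfrac14\}\subset T\\
\ge3&1&\text{the complement of a closed disc}
\end{array}
$$
The groups $P_1$ and $P_2$ of a disc and $P_1$ of an annulus are
cyclic. So in all three cases
\begin{equation}\label{eq:abelian}
P_l(A)\text{ is abelian for }l<m .
\end{equation}

\begin{proposition}\label{prop:classes}
There are a quotient $\Lambda$ of $\hB_m$ and a homomorphism
$j:F_2\to P_m(A)$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The pullback $j^*:EH_b^d(\Lambda)\to H_b^d(F_2)$ along
$F_2\to P_m(A)\to\Lambda$ is onto for all $d\ge2$.
\item If $g\ge2$, then $B_m(D)$ has finite image in $\Lambda$.
\end{enumerate}
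\end{proposition}

\begin{proof}
For $g\ge3$, take the hyperbolic group $\Lambda=\pi_1(N)$. The group
$\pi_1(A)$ maps onto it, so Lemma~\ref{lem:extend} applies.

\emph{The projective plane.}
Take $\Lambda=\hB_3$. Moving the third point embeds the free group
$\pi_1(N_1\setminus\{z_1,z_2\})$ in $P_3$ with index $8$
\cite{VB,GoG}. This subgroup meets the finite center trivially, so
$\Lambda$ is virtually free. Attaching a M\"obius band to the boundary
of a twice-punctured disc is injective on fundamental groups. Hence the
image of $P_3(A)$ contains the free group
$\pi_1(A\setminus\{z_1,z_2\})$ of rank two, and Lemma~\ref{lem:extend}
applies.

\emph{The Klein bottle.}
The space $Y=\{(x,y)\in T\times T:y\ne x,\ y\ne\tau x\}$ is a connected
regular cover of $X_2/\mathfrak S_2$. Its deck group $W$ has order $8$
and is generated by $\tau\times\id$ and the exchange of the factors.
Thus $P=\pi_1(Y)$ is normal in $B_2$ with quotient $W$. It contains
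$P_2(A)$, since $X_2(\widetilde A)\subset Y$. Let $E\le W$ be the
subgroup of order $4$ generated by $\tau\times\tau$ and the exchange.
The map
$$
\dif:Y\longrightarrow T\setminus\{0\},\qquad \dif(x,y)=x-y,
$$
is $E$-equivariant, where $E$ acts on $T$ by changing the signs of
$s_1$ and $s_2$.

The fundamental group of $T\setminus\{0\}$ at the fixed point
$(\frac12,\frac12)$ is free on the horizontal circle $a$ and the
vertical circle $b$, and $E$ acts by inverting these generators. This
action descends to
$$
\Pi=\langle a,b\mid[a,b]^2\rangle,
$$
the group of the torus with one cone point of order two. The group
$\Pi$ is cocompact Fuchsian, so $L=\Pi\rtimes E$ is hyperbolic. For
$e\in W$ let $\phi_e:P\to\Pi\le L$ be induced by $\dif\circ e$, and put
$\phi=\phi_{\id}$. Up to conjugacy, the $\phi_e$ are the compositions
of $\phi$ with conjugations by elements of $B_2$. We make three
observations.
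\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item If $e\in E$, then $\phi_e$ is conjugate to $\phi$ in $L$, by
equivariance.
\item If $e\notin E$, then $e$ carries $\widetilde A\times\widetilde A$
to $\widetilde A\times\tau\widetilde A$ or to
$\tau\widetilde A\times\widetilde A$. The map $\dif$ sends these sets
into the annulus $\{\frac14<s_2<\frac34\}$. So $\phi_e(P_2(A))$ is
cyclic.
\item Moving $x$ in $\widetilde A\setminus\{y\}$ shows that
$\phi(P_2(A))$ contains a conjugate of $\langle a,bab^{-1}\rangle$. This
group is not virtually cyclic. Indeed, $\Pi$ is the HNN extension of
$\langle a,a'\mid(aa'^{-1})^2\rangle\cong\Z*\Z/2$ with $bab^{-1}=a'$.
\end{enumerate}

Let $R=\bigcap_e\ker\phi_e$, a normal subgroup of $B_2$, and put
$\Lambda=B_2/R$. Each $\dif\circ e$ is constant on the orbits of the
circle action. So $R$ contains the center, and $\Lambda$ is a quotient
of $\hB_2$. Let $\sigma$ generate $B_2(D)$. The braid $\sigma^2$ is a
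small loop of $x$ around $y$. Hence $\phi_e(\sigma^2)$ is conjugate to
$[a,b]^{\pm1}$ for $e\in E$, and is trivial otherwise. Thus
$\sigma^4\in R$, which proves (ii).

By (c), Lemma~\ref{lem:extend} gives $j:F_2\to P_2(A)$ for the
restriction of $\phi$. Given $u\in EH_b^d(L)$, regard $\phi^*u$ as a
class on $P/R$, and let $\xi$ be its corestriction to $\Lambda$.
Corestriction is the same finite sum on bounded and on ordinary
cochains, so $\xi$ is exact. Its restriction to the normal subgroup
$P/R$ is $\sum_{e\in W}\phi_e^*u$. By (a) and (b),
$j^*\xi=4(\phi j)^*u$. This proves (i).
\end{proof}

\begin{corollary}\label{cor:many}
For $n\ge m$, the space $\Q(\hB_n)$ has infinite dimension modulo
homomorphisms. If $g\ge2$, so does $\Qd(\hB_n)$.
\end{corollary}

\begin{proof}
Let $q\in\Q(\Lambda)$. For $b\in P_n$ put
$q'(b)=\sum_{|S|=m}q(b_S)$, where $b_S$ is the braid formed by the
strands in $S$. This is a homogeneous quasimorphism on $P_n$, invariant
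under conjugation by $B_n$. It therefore extends to $B_n$: fix coset
representatives $c$, give $bc$ the value $q'(b)$, and homogenize. The
extension vanishes on the center. Indeed, the center is finite unless
$g=2$, and in that case each $b_S$ of a central $b$ is central. For
$g\ge2$ it also vanishes on $B_n(D)$, by
Proposition~\ref{prop:classes}(ii).

Place $m$ base points in $A$ and the others outside its closure. On
$P_m(A)$, one summand of $q'$ is $q$, and the others are homomorphisms
by \eqref{eq:abelian}. Thus $j^*[\delta q']=j^*[\delta q]$. By
Proposition~\ref{prop:classes}(i), these classes fill $H_b^2(F_2)$,
which has infinite dimension.
\end{proof}

This completes the proofs of Theorems~\ref{thm:smooth}
and~\ref{thm:homeo}.

\section{Proof of Theorem~\ref{thm:bounded}}\label{sec:bounded}

Let $g\in\{1,2\}$. By \ref{OU} we may assume that $\mu$ is given by
$\omega$. Take $m,A,\Lambda,j$ from Section~\ref{sec:braids}, and let
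$\Gamma$ be the $m$-point transfer. Write $d=2(k-1)+p$ with $k\ge1$ and
$p\in\{2,3\}$. Choose $\theta\in EH_b^2(\Lambda)$ such that
$\eta=j^*\theta$ is nonzero in $\rHb^2(F_2)$, and define
$$
\Phi:EH_b^p(\Lambda)\longrightarrow H_b^d(\Homeo_0(N,\mu)),\qquad
\Phi(v)=\Gamma(\theta)^{\smile(k-1)}\smile\Gamma(v).
$$
The restriction of $\Phi(v)$ to $G$ is exact, by
Proposition~\ref{prop:finite}. If $g=2$, then $\Phi(v)$ itself is exact,
by Corollary~\ref{cor:disc} and Proposition~\ref{prop:classes}(ii).
Since $j^*$ maps onto the infinite-dimensional space $\rHb^p(F_2)$, the
theorem follows from the next claim.

\emph{Claim.} If $\Phi(v)|_G$ has seminorm zero, then the reduced class
$w=j^*v$ lies in $\R\eta$.

As $A$ is a disc or an annulus, there are $h_1,\dots,h_k\in\Diff_0(N)$
for which the sets $A_i=h_i(A)$ are disjoint. Take $z\in X_m(A)$, and
call the points of $h_i(z)$ the $i$-th \emph{cluster}. Altogether we
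have $r=km$ points. Apply $h_i$ to the two braids that are the
$j$-images of the generators of $F_2$. By Lemma~\ref{lem:realize},
realize their inverses by isotopies supported in $A_i$. Maps with
disjoint supports commute, so we obtain a homomorphism
$\rho:F_2^k\to G$. Its image $H$ consists of maps equal to the identity
near all $r$ points.

Let $S$ be a set of $m$ of these points. The $i$-th factor of $F_2^k$
moves only the points of $S\cap A_i$, and moves them inside $A_i$. If
$S$ is the $i$-th cluster, then $\beta_S\rho$ is therefore conjugate to
the $i$-th projection followed by $j$. If $S$ is not a cluster, it has
fewer than $m$ points in each $A_i$. By \eqref{eq:abelian}, each factor
then has abelian image under $\beta_S\rho$. These images commute, so
$(\beta_S\rho)^*$ vanishes in positive degrees.

Now apply Lemma~\ref{lem:key} with $n=m$. The class
$$
(1+|t|)^{r}\,\rho^*\rho_t^*\Phi(v)\in\rHb^d(F_2^k)
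$$
is a product of $k$ polynomials in $t$, each of degree at most $m$. By
hypothesis it vanishes for all $t\in[0,\infty)^r$, so all its
coefficients vanish. The monomial $t_1\cdots t_r$ has degree $km$. It
arises only by taking a square-free monomial of degree $m$ from each
factor. Its coefficient is thus
$$
(m!)^k\sum\rho^*\bigl(\beta_{S_1}^*\theta\smile\dots\smile
\beta_{S_{k-1}}^*\theta\smile\beta_{S_k}^*v\bigr),
$$
where the sum is over the ordered partitions of the $r$ points into
sets $S_1,\dots,S_k$ of size $m$. A term can be nonzero only if every
$S_i$ is a cluster. As $\eta$ has even degree, we may reorder the
factors without signs. Dividing by $(m!)^k(k-1)!$, we get
$$
\sum_{i=1}^k\eta^{\times(i-1)}\times w\times\eta^{\times(k-i)}=0
\qquad\text{in }\rHb^d(F_2^k).
$$
Choose a bounded functional $\lambda$ on $\rHb^2(F_2)$ with
$\lambda(\eta)=1$, and apply Lemma~\ref{lem:slant} to the first $k-1$
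factors in turn. The result is $w+(k-1)\lambda(w)\eta=0$. This proves
the claim and the theorem.\qed

\end{document}
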